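\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\FS}{\operatorname{FS}}
\begin{document}
\pagestyle{plain}

\title{A short proof of Mabuchi's theorem\\
on asymptotic polybalanced kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mabuchi's theorem that an extremal K\"ahler metric on a
polarized algebraic manifold has an asymptotic polybalanced kernel. The weighted
kernel is obtained from the ordinary Bergman function by an explicit first-order
differential operator, and this reduces the theorem to a triangular system of
linear equations. We also shorten the deduction of asymptotic relative
Chow-polystability, by showing that the Hessian of the logarithmic Chow norm
has to be estimated at one embedding only.
\end{abstract}
\maketitle

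\section{Introduction}

Let $M$ be a connected smooth complex projective variety of dimension $n$ with a
very ample line bundle $L$. Write $H$ for the largest connected linear algebraic
subgroup of $\operatorname{Aut}^0(M)$, $K$ for a maximal compact subgroup of $H$,
and $Z$ for the identity component of the center of $K$. Their Lie algebras
$\mathfrak h\supset\mathfrak k\supset\mathfrak z$ consist of holomorphic vector
fields that lift to $L$. A lift is unique up to a scalar, so removing the trace
gives a canonical action of $\mathfrak h$ on $V_m:=H^0(M,L^{\otimes m})$. Let
$$
V_m\;=\;\bigoplus_{\alpha=1}^{\nu_m}V_{m,\alpha}
$$
be the decomposition into weight spaces for $\mathfrak z_{\mathbb C}$, with
weights $\chi_{m,\alpha}$.

Consider a Hermitian metric $h$ for $L$ whose Chern form $\omega=c_1(L;h)$ is
K\"ahler and $K$-invariant. Then $\mathfrak k$ acts by skew-Hermitian operators
for the inner product $\int_M(\tau,\tau')_h\,\omega^n$ on $V_m$, and so the weight
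spaces are mutually orthogonal. With $q:=1/m$ and an orthonormal basis
$\{\tau_{\alpha,i}\}_i$ of each $V_{m,\alpha}$, put
$$
B_{m,\alpha}(h):=n!\,q^n\sum_i|\tau_{\alpha,i}|_h^2,
\qquad
B_m(h):=\sum_\alpha B_{m,\alpha}(h).
$$
Thus $B_m(h)$ is the usual Bergman function. For
$\omega=(\sqrt{-1}/2\pi)\sum g_{i\bar j}\,dz^i\wedge d\bar z^j$, our conventions
for the gradient and the scalar curvature are
$$
\grad_\omega f:=\sum g^{\bar ji}(\partial_{\bar j}f)\,\partial_i,
\qquad
\sigma_\omega:=-\sum g^{\bar ji}\partial_i\partial_{\bar j}\log\det g .
$$
A K\"ahler metric $\omega_0$ is {\it extremal\/} if
$\mathcal V:=-\sqrt{-1}\grad_{\omega_0}\sigma_{\omega_0}$ is holomorphic. In that
case Calabi's theorem \cite{C} allows us to take for $K$ the identity component
of the group of isometries of $\omega_0$ in $H$. We do so, and then
$\mathcal V\in\mathfrak z$. Set
$$
\mathcal Y_0:=\frac{\sqrt{-1}}2\,\mathcal V,\qquad \varphi_0:=0,\qquad
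C_0:=\frac1{2\,c_1(L)^n[M]}\int_M\sigma_{\omega_0}\,\omega_0^n .
$$
The following theorem is due to Mabuchi \cite{M}.

\medskip\noindent
{\bf Main Theorem}: {\em Let $\omega_0=c_1(L;h_0)$ be an extremal K\"ahler metric.
There are $\mathcal Y_k\in\sqrt{-1}\,\mathfrak z$, smooth $K$-invariant real
functions $\varphi_k$ and real numbers $C_k$ $(k\geq1)$, independent of $q$ and
$\ell$, such that for every integer $\ell\geq0$,
$$
\sum_{\alpha=1}^{\nu_m}\{1-\chi_{m,\alpha}(\mathcal Y(\ell))\}\,
B_{m,\alpha}(h(\ell))\;=\;1+C(\ell)+O(q^{\ell+2}).
\leqno{(1.1)}
$$
Here $\mathcal Y(\ell):=\sum_{k=0}^\ell q^{k+2}\mathcal Y_k$,
$h(\ell):=h_0\exp(-\sum_{k=0}^\ell q^k\varphi_k)$ and
$C(\ell):=\sum_{k=0}^\ell C_kq^{k+1}$.}

\medskip
The symbol $O(q^r)$ stands for a term bounded by a constant times $q^r$ in each
$C^j$-norm as $m\to\infty$. Our proof also identifies the $C_k$: they are the
coefficients of the polynomial $p$ defined by
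$$
p(q)\;=\;1+\sum_{k\geq0}C_k\,q^{k+1}\;=\;\frac{n!\,q^n\dim V_m}{c_1(L)^n[M]},
\qquad m\gg1.
\leqno{(1.2)}
$$
By Riemann-Roch, this agrees with the value of $C_0$ above. The formula for $C_0$
in \cite{M} has an extra term, which depends on the lift of $\mathcal V$ to $L$
and vanishes for the normalized lift. Remark 2.7 covers arbitrary lifts.

The main application in \cite{M} is the following; the definition is recalled in
Section 3.

\medskip\noindent
{\bf Corollary}: {\em Let $T\subset H$ be an algebraic torus containing
$Z_{\mathbb C}$. If $c_1(L)$ contains an extremal K\"ahler metric, then
$(M,L^{\otimes m})$ is Chow-polystable relative to $T$ for all $m\gg1$.}

\medskip
The whole proof of Main Theorem is in Section 2. Like the earlier proofs, it
follows Donaldson's idea \cite{D} of correcting the Bergman expansion order by
order with the Lichnerowicz operator. The difference is that the weights are
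removed by an exact identity before anything is expanded. All orders are then
read off from one formula, (2.4) below. This replaces the initial step of
\cite{M} and its chain of congruences (2.8)--(2.13), which compares logarithmic
derivatives of kernels for successive metrics and vector fields. The identity
itself is not new. It comes from Kostant's formula \cite{K} for the lifted
action, Mabuchi uses it in logarithmic form in his initial step, and Hashimoto
\cite[\S5]{H2} gives a version of it as a local density formula for equivariant
Riemann-Roch.

There are three other constructions of this kind. Seyyedali \cite{Se} uses
expansions of Berezin symbols of Toeplitz operators. Sano and Tipler \cite{ST}
work with exponential weights, which they first select by a moment map argument
and then expand. Hashimoto \cite{H1} solves a different equation. We need neither
Toeplitz operators nor a prior choice of the weights.

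Sections 3 and 4 prove Corollary. The arguments of \cite{D}, \cite{M2},
\cite{M} and \cite{Se} control the geometry of $M$ along a family of embeddings.
Lemma 3.3 makes this unnecessary. At the one remaining embedding we use the
estimate of Phong and Sturm \cite{PS2}, in a form that also avoids the division
into cases in \cite{M}. For a different simplification of Donaldson's argument,
through Berezin-Toeplitz quantization, see Ioos \cite{I}.

\section{Proof of Main Theorem}

Let $\mathcal S$ be the space of smooth $K$-invariant real functions on $M$,
constants included. Put $\grad:=\grad_{\omega_0}$ and
$\mathcal D:=\bar\partial\grad$, let $D:=\mathcal D^*\mathcal D$ be the
Lichnerowicz operator, and let
$\mathcal N:=\mathcal S\cap\operatorname{Ker}\mathcal D$. Write $\sigma(\varphi)$
for the scalar curvature of $c_1(L;h_0e^{-\varphi})$. We use two standard facts,
both of which are also used in \cite{M}.

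\medskip\noindent
(A) {\it The Bergman expansion} (\cite{T}, \cite{Ca}, \cite{Ze}, \cite{L}; for the
uniformity, \cite{DLM}). For every $r$,
$$
B_m(h_0e^{-\varphi})=\sum_{j=0}^r q^ja_j(\varphi)+O(q^{r+1}),
\qquad a_0=1,\quad a_1=\sigma(\varphi)/2 .
$$
Each $a_j$ is a universal polynomial in the curvature of
$c_1(L;h_0e^{-\varphi})$ and its covariant derivatives. The error estimate is
uniform for $\varphi$ in a $C^\infty$-bounded set on which these K\"ahler forms
have a common positive lower bound.

\medskip\noindent
(B) {\it The Lichnerowicz operator} (\cite{C}; \cite[\S4.1]{S}). The real
functions in $\operatorname{Ker}\mathcal D$ are the Hamiltonians of the elements
of $\mathfrak k$. In particular $\grad$ maps $\mathcal N$ onto
$\sqrt{-1}\,\mathfrak z$. Moreover,
$$
\frac d{dt}\Big|_{t=0}\sigma(t\psi)\;=\;-D\psi+2\,\mathcal Y_0\psi,
\qquad\psi\in\mathcal S .
\leqno{(2.1)}
$$

\medskip
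Every $Y\in\sqrt{-1}\,\mathfrak z$ maps $\mathcal S$ to itself, because $Y$ is
$K$-invariant and its imaginary part annihilates $\mathcal S$. By (2.1), $D$ also
preserves $\mathcal S$. Since $D$ is elliptic and self-adjoint,
$$
\mathcal S\;=\;D\mathcal S\oplus\mathcal N .
\leqno{(2.2)}
$$

\medskip\noindent
{\em Step \/$1$: Removing the weights.} Let $f\in\mathcal N$, $Y=\grad f$ and
$h=h_0e^{-\varphi}$ with $\varphi\in\mathcal S$. The lift of $Y$ determined by $f$
acts on $V_m$ by
$$
\tau\;\longmapsto\;\nabla^{h_0}_Y\tau+mf\tau
\;=\;\nabla^h_Y\tau+m(f+Y\varphi)\,\tau,
$$
where $\nabla$ denotes the Chern connection. On $V_{m,\alpha}$ this operator is
the scalar $\chi_{m,\alpha}(Y)+t_m(f)$, where $t_m(f)$ is its trace divided by
$\dim V_m$. For holomorphic $\tau$ we have $(\nabla^h_Y\tau,\tau)_h=Y|\tau|_h^2$.
Pairing with $\tau=\tau_{\alpha,i}$ and summing therefore gives
$$
\sum_\alpha\{\chi_{m,\alpha}(Y)+t_m(f)\}\,B_{m,\alpha}(h)
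\;=\;\{m(f+Y\varphi)+Y\}\,B_m(h).
\leqno{(2.3)}
$$

\medskip\noindent
{\em Step \/$2$: The formal equation.} Put
$f_0:=\sigma_{\omega_0}/2-C_0\in\mathcal N$, so that $\grad f_0=\mathcal Y_0$.
Consider formal series
$$
\varphi=\sum_{k\geq1}q^k\varphi_k,\qquad f=\sum_{k\geq0}q^kf_k,\qquad
Y=\grad f=\sum_{k\geq0}q^k\mathcal Y_k,
$$
with $\varphi_k\in\mathcal S$ and $f_k\in\mathcal N$. Expanding each $a_j(\varphi)$
by Taylor's formula at $\varphi=0$, define $P\in\mathcal S[[q]]$ by
$$
\begin{aligned}
P&:=\{1-q(f+Y\varphi)-q^2Y\}\sum_{j\geq0}q^ja_j(\varphi)\\
&\phantom{:}=1+q\,\{\sigma(\varphi)/2-f-Y\varphi\}+q^2Q .
\end{aligned}
\leqno{(2.4)}
$$
The coefficient of $q$ in $P$ is $C_0$. For $k\geq1$, the coefficient of
$q^{k-1}$ in $Q$ involves only the $\varphi_i$, $f_i$ with $i<k$. So by (2.1) the
coefficient of $q^{k+1}$ in $P$ is
$$
(-\tfrac12D\varphi_k+\mathcal Y_0\varphi_k)-f_k-\mathcal Y_0\varphi_k+R_k
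\;=\;R_k-\tfrac12D\varphi_k-f_k,
$$
where $R_k\in\mathcal S$ depends only on the $\varphi_i$, $f_i$ with $i<k$.
With the $C_k$ given by (1.2), the equation $P=p(q)$ is thus the triangular system
$$
\tfrac12D\varphi_k+f_k\;=\;R_k-C_k,\qquad k=1,2,\dots,
\leqno{(2.5)}
$$
and (2.2) solves it for one $k$ after another.

\medskip\noindent
{\em Step \/$3$: Truncation.} Cut $\varphi$ and $f$ off after the terms of degree
$\ell$, and call the results $\varphi(\ell)$ and $f(\ell)$. By triangularity this
does not change $P$ modulo $q^{\ell+2}$. Apply (2.3) to $q^2f(\ell)$ and
$\varphi(\ell)$. With $\varepsilon_m:=t_m(q^2f(\ell))$, fact (A) and Taylor's
formula give
$$
\sum_\alpha\{1-\chi_{m,\alpha}(\mathcal Y(\ell))-\varepsilon_m\}\,
B_{m,\alpha}(h(\ell))\;=\;p(q)+O(q^{\ell+2}).
\leqno{(2.6)}
$$
Average both sides against $c_1(L;h(\ell))^n$. Since $\mathcal Y(\ell)$ acts
without trace, the left side becomes $(1-\varepsilon_m)\,p(q)$. Hence
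$\varepsilon_m=O(q^{\ell+2})$. As $B_m(h(\ell))=O(1)$, we may drop $\varepsilon_m$
from (2.6), and this is (1.1).
\qed

\medskip\noindent
{\em Remark\/} 2.7: One may prefer to fix a linear lift of $\mathfrak z$ to $L$
and let $\chi_{m,\alpha}$ be its weights, with no trace removed. Such a lift
amounts to a splitting $\mathcal N=\mathcal N'\oplus\mathbb R$. Take
$f_0\in\mathcal N'$ with $\grad f_0=\mathcal Y_0$, put
$C_0:=\sigma_{\omega_0}/2-f_0$, and solve (2.5) for $\varphi_k\in\mathcal S$,
$f_k\in\mathcal N'$ and $C_k\in\mathbb R$. The term $t_m$ is now absent, so (1.1)
follows without the averaging. In the notation of \cite{M} one has
$f_0=-h_0^{-1}(\mathcal Y_0h_0)$, and our $C_0$ is the constant defined there.

\section{Relative Chow-polystability}

Let $T$ be as in Corollary, with maximal compact subgroup $T_c$. The identity
component of the centralizer of $Z$ in $H$ contains $T$, and has $K$ as a maximal
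compact subgroup. After conjugating $T$ in this group, we may assume that
$Z\subset T_c\subset K$. Write $\mathfrak t$, $\mathfrak t_c$ for the Lie algebras
of $T$, $T_c$. Let $G_m\subset\operatorname{SL}(V_m)$ be the connected algebraic
group with Lie algebra
$$
\mathfrak g_m:=\{X\in\mathfrak{sl}(V_m)\,;\,[X,Y]=0\text{ and }\Tr(XY)=0
\text{ for all }Y\in\mathfrak t\}.
$$
Let $M_m\subset\mathbb P(V_m^*)$ be the Kodaira image of $M$, of degree $d_m$, and
let $\tilde M_m\in W_m^*:=(\operatorname{Sym}^{d_m}V_m^*)^{\otimes(n+1)}$ be its
Chow form.

\medskip\noindent
{\em Definition\/} 3.1 (\cite{S1}, \cite{M}). We call $(M,L^{\otimes m})$
{\it Chow-polystable relative to $T$} if the orbit $G_m\cdot\tilde M_m$ is closed
in $W_m^*$.

\medskip
Choose a basis of $V_m$ in which $\mathfrak k$ acts by skew-Hermitian matrices,
and identify $V_m^*$ with $\mathbb C^N$. Then $G_m$ is stable under adjoints.
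Orthogonality of matrices will refer to the trace form. A Hermitian matrix $A$
defines a function $u_A:=z^*Az/z^*z$ on $\mathbb P^{N-1}$, whose gradient for
$\omega_{\FS}:=(\sqrt{-1}/2\pi)\partial\bar\partial\log|z|^2$ is the holomorphic
vector field $\xi_A$ induced by $A$. By Pythagoras' theorem,
$u_{A^2}=u_A^2+|\xi_A|^2$. Along a submanifold, we write $\xi_A^\top$ and
$\xi_A^\perp$ for the tangential and normal parts of $\xi_A$.

Zhang's Chow norm $\|\cdot\|$ on $W_m^*$ is invariant under $\operatorname{U}(N)$,
positive away from the origin, and bounded on bounded sets. By \cite{Z} and
\cite{PS1}, the function $F_A(t):=(n+1)^{-1}\log\|e^{tA}\tilde M_m\|$ satisfies
$$
\dot F_A(t)=\int_{e^{tA}M_m}u_A\,\omega_{\FS}^n,\qquad
\ddot F_A(t)=2\int_{e^{tA}M_m}|\xi_A^\perp|^2\,\omega_{\FS}^n .
\leqno{(3.2)}
$$
The next lemma is an analogue of the robustness estimates used for Hermitian
norms in geodesically convex optimization (cf.~\cite{B}).

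\medskip\noindent
{\bf Lemma 3.3}: {\em If $\|A\|_{\operatorname{op}}\leq1$, then
$\ddot F_A(t)\geq e^{-4(n+1)t}\,\ddot F_A(0)$ for all $t\geq0$.}

\medskip\noindent
{\em Proof\/}: The tangent vector at $[z]$ represented by $v\in\mathbb C^N$ has
length $\operatorname{dist}(v,\mathbb Cz)/|z|$. Both $g:=e^{tA}$ and $g^{-1}$ have
norm at most $e^t$, so $g$ multiplies the length of each tangent vector by at
least $e^{-2t}$. Now $|\xi_A^\perp|$ is the distance from $\xi_A$ to the tangent
space of the submanifold. The map $g$ preserves $\xi_A$ and carries $TM_m$ to
$T(gM_m)$. In (3.2), it therefore multiplies the integrand by at least $e^{-4t}$
and the volume form by at least $e^{-4nt}$.
\qed

\medskip
Let $\mathfrak p$ be the space of Hermitian elements of $\mathfrak g_m$ that
annihilate $\tilde M_m$. Let $\Sigma$ be the set of Hermitian
$A\in\mathfrak g_m$ with $A\perp\mathfrak p$ and $\Tr A^2=1$.

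\medskip\noindent
{\bf Lemma 3.4}: {\em If $|\dot F_A(0)|<e^{-4(n+1)}\ddot F_A(0)$ for all
$A\in\Sigma$, then $G_m\cdot\tilde M_m$ is closed.}

\medskip\noindent
{\em Proof\/}: Lemma 3.3 gives $\dot F_A(1)>0$ for $A\in\Sigma$. Since $\Sigma$ is
compact and $F_A$ is convex, $F_A(t)\to+\infty$ as $t\to+\infty$, uniformly in
$A\in\Sigma$.

We now argue as for Mostow's decomposition \cite{Mo}. Given a point $w$ of the
orbit, minimize the proper function $\Tr\{(\log g^*g)^2\}$ over all $g\in G_m$
with $g\tilde M_m=w$. Write a minimizer as $g=Ue^X$, with $U\in G_m$ unitary and
$X\in\mathfrak g_m$ Hermitian. For $X'\in\mathfrak p$, the derivative of this
function along $ge^{sX'}$ at $s=0$ is $8\Tr(XX')$, so $X\perp\mathfrak p$. Since
$\|w\|=\|e^X\tilde M_m\|$, the first paragraph shows that $X$ stays bounded when
$w$ does. A convergent sequence in the orbit thus comes from a relatively compact
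sequence in $G_m$, and its limit lies in the orbit.
\qed

\section{Proof of Corollary}

Apply Main Theorem with $\ell:=[n/2]+1$, and let $m\gg1$. Below, $\kappa$ denotes
various positive constants independent of $m$ and $A$.

If $f\in\mathcal N$, then every eigenvalue of
$\nabla^{h_0}_{\grad f}+mf$ on $V_m$ is a value of $mf$, as one sees at a maximum
of the norm of an eigensection. Hence
$\lambda_\alpha:=1-\chi_{m,\alpha}(\mathcal Y(\ell))=1+O(q)$, uniformly in
$\alpha$. As the basis of $V_m$ in Section 3 we take
$\{\lambda_\alpha^{1/2}\tau_{\alpha,i}\}$, with $\tau_{\alpha,i}$ orthonormal for
$h(\ell)$. This is allowed because $\mathfrak k$ preserves each $V_{m,\alpha}$.
Write $\omega_{\FS}|_{M_m}=m\omega'$ and $\omega(\ell):=c_1(L;h(\ell))$. Applying
$\partial\bar\partial\log$ to (1.1), we find
$\omega'=\omega(\ell)+O(q^{\ell+3})$. In particular $\omega'\to\omega_0$ smoothly.
We fix $A\in\Sigma$ and check the hypothesis of Lemma 3.4 in three steps.

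\medskip\noindent
{\em Step \/$1$: $A$ is orthogonal to
$\mathfrak a:=\mathbb RI\oplus\sqrt{-1}\,\mathfrak k$.} We know that $\Tr A=0$.
Let $X\in\sqrt{-1}\,\mathfrak k$. Averaging $X$ over $T_c$ and then subtracting an
element of $\sqrt{-1}\,\mathfrak t_c$ does not change $\Tr(AX)$, so we may assume
that $X\in\mathfrak g_m$. Then $X\perp\mathfrak z$, which means that
$X\in\sqrt{-1}\,[\mathfrak k,\mathfrak k]$. Since $\mathfrak k$ acts on the line
$\mathbb C\tilde M_m$ by a character, $X$ annihilates $\tilde M_m$. Thus
$X\in\mathfrak p$ and $\Tr(AX)=0$.

\medskip\noindent
{\em Step \/$2$: The first derivative.} Put
$\mu:=\int_{M_m}(zz^*/z^*z)\,\omega_{\FS}^n$. By (1.1), the entries of $\mu$ are
the products of the basis sections, measured by $h(\ell)$ and integrated against
$n!\,\{1+C(\ell)\}^{-1}\{1+O(q^{\ell+2})\}\,\omega(\ell)^n$. Comparing quadratic
forms, we get
$$
\big\|\,\mu-n!\,\{1+C(\ell)\}^{-1}\Lambda\,\big\|_{\operatorname{op}}
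\;\leq\;\kappa\,q^{\ell+2},
\leqno{(4.1)}
$$
where $\Lambda$ is the diagonal matrix of the $\lambda_\alpha$. The weights are
affine in $\mathcal Y(\ell)$, so $\Lambda\in\mathfrak a$ and $\Tr(A\Lambda)=0$.
The trace norm of $A$ is at most $\sqrt N\leq\kappa\,m^{n/2}$. Therefore
$$
|\dot F_A(0)|\;=\;|\Tr(A\mu)|\;\leq\;\kappa\,q^{\ell+2-n/2}.
\leqno{(4.2)}
$$

\medskip\noindent
{\em Step \/$3$: The second derivative} (after \cite{PS2}). Put
$\mathcal D':=\bar\partial\grad_{\omega'}$. On $M_m$ we have
$\xi_A^\top=q\grad_{\omega'}u_A$ and
$\bar\partial\xi_A^\top=-\bar\partial\xi_A^\perp$. Let $\mathrm{II}$ be the second
fundamental form of $M_m$. For tangent fields $v,w$ of type $(1,0)$,
differentiating $\langle\xi_A^\perp,w\rangle=0$ gives
$\langle\nabla_{\bar v}\xi_A^\top,w\rangle
=\langle\xi_A^\perp,\mathrm{II}(v,w)\rangle$.
By the Gauss equation, $|\mathrm{II}|^2=n(n+1)-q\,\sigma_{\omega'}$ is bounded.
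Norms of endomorphisms do not change when the metric is rescaled, so pointwise
$$
|\mathcal D'u_A|_{\omega'}\;\leq\;\kappa\,m\,|\xi_A^\perp|_{\omega_{\FS}} .
\leqno{(4.3)}
$$

Let $\mathcal K$ be the kernel of $\mathcal D$ on all real functions. By (B), it
has dimension $1+\dim\mathfrak k$. The elliptic estimate for $\mathcal D$ gives
$\|u\|_{W^{2,2}}\leq\kappa\|\mathcal Du\|_{L^2}$ for real $u\in\mathcal K^\perp$,
all norms being those of $\omega_0$. Since $\omega'\to\omega_0$, the same estimate
holds for $\mathcal D'$. The functions $u_X|_{M_m}$, $X\in\mathfrak a$, form a
space of dimension $1+\dim\mathfrak k$ on which $\mathcal D'$ vanishes. This space
is therefore a complement to $\mathcal K^\perp$.

Choose $X\in\mathfrak a$ such that $E:=A-X$ satisfies $u_E\in\mathcal K^\perp$.
Then $\xi_E^\perp=\xi_A^\perp$ and $\mathcal D'u_E=\mathcal D'u_A$. The elliptic
estimate and (4.3) now yield
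$$
\Tr(E^2\mu)=\int_{M_m}\big(u_E^2+q\,|\partial u_E|^2_{\omega'}
+|\xi_A^\perp|^2\big)\,\omega_{\FS}^n\;\leq\;\kappa\,m^2\,\ddot F_A(0).
$$
On the other hand, $\mu\geq I/2$ by (4.1), and $\Tr E^2\geq\Tr A^2=1$ by Step 1.
Hence $\ddot F_A(0)\geq q^2/\kappa$. Since $\ell>n/2$, this bound and (4.2) give
the hypothesis of Lemma 3.4 for $m\gg1$.
\qed

\end{document}
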